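\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mt}[1]{\langle #1 \rangle}
\newcommand{\md}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Arbitrarily Many States with Power Law Probability in the
$4D$ Edwards-Anderson Spin Glass with Binary Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove lower bounds on the frequency of samples with many competing
states in the nearest neighbor $\pm J$ spin glass with periodic
boundaries, in four and in any other dimension. For every $k$ and every
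positive temperature, the probability that $k$ replicas are pairwise
nearly orthogonal is at least a negative power of the volume, provided
the volume is divisible by a fixed power of two. The same holds for the
probability that the $k$ largest eigenvalues of the correlation matrix
are comparable, and for the probability of $k$ nearly orthogonal
configurations within a bounded energy of the ground state. The cause is
a topological obstruction produced by gauge transformations and
translations together. The bounds do not establish Replica Symmetry
Breaking.
\end{abstract}

\section{Introduction}

How many states compete in a sample of a short range spin glass? Marinari
and Zuliani \cite{MZ} simulated the $4D$ Edwards-Anderson (EA) model with
binary couplings up to $L=10$, and found a transition at $T_c=2.03(3)$.
At $T=1.2$ the overlap distribution had a plateau near $q=0$, and samples
with several peaks became more frequent as $L$ grew. They took this as
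evidence for Replica Symmetry Breaking (RSB). Later simulations refined
the critical parameters \cite{BFMY}, and counted states through the large
eigenvalues of the correlation matrix, with conflicting conclusions
\cite{SCM,HI,CMM}. In droplet theory the plateau disappears as a power
of $L$ \cite{FH}.

Much less has been proved, and even $T_c>0$ is open (see \cite{PEI}). The
closest rigorous work that we know is by Chatterjee \cite{CHA}. For
Gaussian couplings at $T=0$ he shows that a typical sample has a
macroscopic excitation whose energy per boundary bond is
$O(\sqrt{\log L/L})$. This allows a total cost that grows as a power of
$L$, while a state needs a bounded cost to be seen in equilibrium
\cite{KM}. Aronow, Lopatto, Marinari and Parisi \cite{ALMP} obtain the
mean field law of local overlaps, for Gaussian couplings and fields, in
the limit $d\to\infty$.

Here we work at fixed $d$, with the unperturbed model of \cite{MZ}. We
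show that arbitrarily many nearly orthogonal configurations coexist, at a
cost bounded uniformly in $L$, in a fraction of the samples that is at
least a power of $1/L$. Reversing slabs of spins by hand only gives a
weight $\exp(-cL^{d-1})$, which is the true order of magnitude in an
ordered ferromagnet. We know of no published power law bound for
arbitrarily many states.

Our result is rigorous and reaches arbitrarily large sizes, but it falls
short of the conclusion of \cite{MZ}: RSB would need a fraction of
samples that does not decay at all. We do not prove $T_c>0$, and we give
no new estimate of $T_c$, $\nu$ or $\eta$.

We begin with the model and the precise statement. Next we describe a
finite symmetry group, and show that it forces degeneracies in the
correlation matrix. We then turn a degeneracy into a bound on a
probability. The consequences for $P(q)$ and for the number of states
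come last.

\section{The Model and the Main Bound}

The lattice is $(\Z/L\Z)^d$, with $L\ge3$, $V=L^d$ sites and $dV$ bonds.
The Hamiltonian is
\begin{equation}
 H_J(\sigma)=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j\ ,
 \qquad \sigma_i=\pm1\ .
\end{equation}
In a \emph{sample} the $J_{ij}$ are independent fair signs. Real values
of $J_{ij}$ will be used as a tool. We write $\mu_J$ and $\mt{\cdots}$
for the Gibbs measure and average at $\beta=1/T$, and an overline for the
average over samples.

Replicas $\sigma^1,\sigma^2,\dots$ are drawn independently from $\mu_J$,
and have overlaps $q^{ab}=V^{-1}\sum_i\sigma^a_i\sigma^b_i$. We denote by
$P(q)$ the sample averaged law of $q=q^{12}$, and put
\begin{equation}
 W_J(k,\epsilon)=\mu_J^{\otimes k}
 \left(|q^{ab}|\le\epsilon\ \text{ for all } 1\le a<b\le k\right).
\end{equation}
The normalized correlation matrix is
\begin{equation}
 (M_J)_{ij}=\frac1V\mt{\sigma_i\sigma_j}\ .
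\end{equation}
It is positive semidefinite and has trace one. If
$\lambda_1\ge\lambda_2\ge\cdots$ are its eigenvalues, then
\begin{equation}
 \mt{q^2}=\tr M_J^2\le\lambda_1\ .
 \label{E-Q2}
\end{equation}
A single ordered pair of states has $\lambda_1$ of order one and
$\lambda_2\to0$ \cite{SCM}.

\begin{theorem}\label{T-MAIN}
For every power of two $m\ge2$ there is an integer $r=r(m)$ with the
following property. Let $d\ge1$, let $m$ divide $V$, let
$0<\beta<\infty$, and put
\[
 p=(m2^{m-1})^{-(r+1)}(dV+1)^{-r}\ ,\qquad \kappa=e^{-4\beta rm}\ .
\]
\begin{enumerate}
\item[(i)] With probability at least $p$, a sample satisfies both
\begin{equation}
 \lambda_m\ge\kappa^2\lambda_1
 \label{E-EIG}
\end{equation}
and, for all $k\ge2$ and $\epsilon>0$,
\begin{equation}
 W_J(k,\epsilon)\ge\kappa^k\left(1-\frac{k(k-1)}{2m\epsilon^2}\right).
 \label{E-W}
\end{equation}
\item[(ii)] Let $k(k-1)\le m\epsilon^2$. With probability at least $p$, a
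sample has $k$ configurations with pairwise overlaps in
$[-\epsilon,\epsilon]$ and energies at most $\min H_J+4rm$.
\end{enumerate}
One may take $r=2$ when $m=2$, and $r=(m-1)(m^2-1)$ when $m\le2^d$.
\end{theorem}

The exponent $r$ does not depend on the temperature, and $\kappa$ does
not depend on the volume.

\section{Gauge Transformations and Translations}

Since $m$ divides $V$, there is a group $A$ of $m$ lattice translations.
By choosing one site in each orbit we label the sites as pairs $(a,y)$,
with $a\in A$ and $y$ an orbit. Let $G$ be the group of signed
permutation matrices
\begin{equation}
 (g\sigma)(a,y)=\xi(a)\,\sigma(a-b,y)\ ,\qquad
 b\in A\ ,\quad \xi:A\to\{\pm1\}\ .
\end{equation}
It has order $m2^m$, and as an abstract group it depends only on $A$. Its
center contains the global spin reversal $z=-1$. We put $Q=G/\{1,z\}$, a
group of order $m2^{m-1}$.

Regard $J$ as a symmetric matrix supported on the bonds, and set
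$g\cdot J=gJg^T$. This preserves the law of a sample. Since
$H_{g\cdot J}(g\sigma)=H_J(\sigma)$, for all real couplings
\begin{equation}
 M_{g\cdot J}=gM_Jg^T\ .
 \label{E-COV}
\end{equation}
The element $z$ leaves the couplings unchanged. Thus $Q$ acts on
couplings, while only the larger group $G$ acts on spins. The whole
argument rests on this mismatch. We call a real representation of $G$
\emph{odd} if $z$ acts as $-1$.

\begin{lemma}\label{L-DIM}
A nonzero odd representation of $G$ has dimension at least $m$.
\end{lemma}

\begin{proof}
The pure gauge transformations are commuting involutions, so they can be
diagonalized together. Their characters are
$\xi\mapsto\prod_{a\in S}\xi(a)$ with $S\subset A$. Since $z$ acts as
$-1$, only sets of odd size occur. Translations permute the eigenspaces
by translating $S$. The set $S$ is a union of cosets of its stabilizer,
whose order is a power of two. As $|S|$ is odd the stabilizer is trivial,
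and there are at least $m$ nonzero eigenspaces.
\end{proof}

\section{Degeneracies of the Correlation Matrix}

Lemma \ref{L-DIM} gives an $m$-fold degenerate spectrum when the
couplings are invariant under $Q$. We need a degeneracy for couplings
that have no symmetry. We will find one in any sufficiently connected
\emph{family} of couplings that is symmetric as a whole.

Let $X_r$ be the join of $r+1$ copies of $Q$. Its points are the formal
sums
\[
 x=t_0g_0\oplus\cdots\oplus t_rg_r\ ,\qquad
 g_i\in Q\ ,\quad t_i\ge0\ ,\quad \textstyle\sum_it_i=1\ ,
\]
where $g_i$ is ignored if $t_i=0$. This complex has dimension $r$ and is
$(r-1)$-connected, and $Q$ acts freely on it by left multiplication.

\begin{proposition}\label{P-DEG}
There is an $r$, depending only on $A$, for which the following holds.
Let $\HH\ne0$ be any finite dimensional odd orthogonal representation of
$G$. Let $M$ be a continuous map from $X_r$ to the symmetric operators on
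$\HH$, with $M(gx)=gM(x)g^T$. Then $\lambda_1=\cdots=\lambda_m$ at some
point of $X_r$.
\end{proposition}

It is essential that $r$ does not depend on $\dim\HH$, which will be $V$.
The statement for $r$ implies it for $r+1$, and there are finitely many
groups of order $m$, so $r$ can be chosen to depend only on $m$.

We give three arguments of increasing generality. The first two provide
the explicit exponents of Theorem \ref{T-MAIN}. They use a subgroup
$G'\subset G$ containing $z$, which suffices because the join built from
$Q'=G'/\{1,z\}$ is contained in $X_r$.

\subsection{Two Eigenvalues}

Let $m=2$. The translation exchanges two halves of the lattice. Combining
it with the reversal of one half gives
$\rho(\sigma',\sigma'')=(-\sigma'',\sigma')$, with $\rho^2=-1$. Let $G'$
be generated by $\rho$. Then $Q'=\Z_2$, and the join with $r=2$ is the
sphere $S^2$ with the antipodal action.

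Suppose that $\lambda_1>\lambda_2$ everywhere. The sphere is simply
connected, so there is a continuous unit top eigenvector $v(x)$.
Covariance gives $\rho v(x)=s\,v(-x)$, and the sign $s$ is constant by
continuity. Applying $\rho$ again gives $-v(x)=s^2v(x)=v(x)$, which is
absurd. Hence $r=2$ works.

This is the sign change argument of Longuet-Higgins \cite{LH}, driven by
anticommuting symmetries as in theorems of Lieb-Schultz-Mattis type
\cite{LSM}.

\subsection{Up to $2^d$ Eigenvalues}

Let $m\le2^d$, and take $A$ generated by translations by $L/2$ along
$\log_2m$ axes. We use characteristic classes, a classical tool for level
crossings \cite{FRS}. Cohomology has coefficients in $\Z_2$.

Let $G'$ be generated by $z$, by $A$, and by the gauge functions that are
characters of $A$. Then $Q'$ is a product of copies of $\Z_2$, of order
$m^2$, and the commutator pairing on it is nondegenerate. So for each
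character $\ell$ of $Q'$ there is $h\in G'$ with $hgh^{-1}=\ell(g)g$ for
all $g\in G'$. The odd representation $R=\R^A$ therefore satisfies
$R\otimes\ell\cong R$.

We identify the $m^2$ characters with the degree one elements of the
polynomial ring $H^*(BQ')$, and put $e=\prod_{\ell\ne0}\ell$. For every
$\ell$ we have $\prod_{\ell'\ne\ell}(\ell+\ell')=e$. Lagrange
interpolation at the $m^2$ points $\ell$ then gives
\begin{equation}
 \sum_\ell\ell^s=0\quad(0\le s<m^2-1)\ ,\qquad
 \sum_\ell\ell^{m^2-1}=e\ .
 \label{E-SUMS}
\end{equation}

Let $B$ be the join divided by $Q'$, and suppose there is no $m$-fold
degeneracy. Then the open sets $U_j=\{\lambda_j>\lambda_{j+1}\}$,
$1\le j<m$, cover $B$. Above $U_j$ the top $j$ eigenvectors span a
$G'$-equivariant bundle $E$ on which $z=-1$. On $E\otimes R$ we have
$z=1$, so this bundle descends to a bundle $F$ on $U_j$, of rank
$N=jm<m^2-1$. Moreover $F\otimes\ell\cong F$ for every $\ell$. Comparing
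top Stiefel-Whitney classes, we get
\[
 \sum_{i=0}^Nw_i(F)\,\ell^{N-i}=w_N(F)\ .
\]
Multiply by $\ell^{m^2-1-N}$ and sum over $\ell$. By (\ref{E-SUMS}) the
left side gives $e$ and the right side gives zero.

Thus $e$ vanishes on each of $m-1$ open sets covering $B$, and so
$e^{m-1}=0$ on $B$. But $H^*(BQ')\to H^*(B)$ is injective up to degree
$r$, because the join is $(r-1)$-connected. For $r=(m-1)(m^2-1)$ this is
a contradiction.

\subsection{Any Number of Eigenvalues}

At fixed $d$ and large $m$ the group $A$ contains translations of high
order, and the last argument no longer applies. We use instead two known
theorems from homotopy theory. Write $Z^\wedge$ for the Bousfield-Kan
completion of a space $Z$ at the prime $2$. In both statements $Q$ is a
finite $2$-group, and $\Gamma$, $\Gamma_I$ are compact Lie groups whose
groups of components are $2$-groups.

\begin{enumerate}
\item[(DZ)] Every map $BQ\to B\Gamma^\wedge$ is homotopic to one induced
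by a homomorphism $Q\to\Gamma$. This is the theorem of Dwyer and
Zabrodsky \cite{DZ}. (They state it for $B\Gamma$. Every map
$BQ\to B\Gamma^\wedge$ lifts to $B\Gamma$, since the homotopy fiber is
connected and simple, with uniquely $2$-divisible homotopy groups.)

\item[(BLO)] For a diagram of spaces $Z_I\simeq B\Gamma_I^\wedge$ over a
finite poset, the natural map
\[
 \bigl(\hocolim_I\Map(BQ,Z_I)\bigr)^\wedge\longrightarrow
 \Map\bigl(BQ,(\hocolim_IZ_I)^\wedge\bigr)
\]
is a weak equivalence. This is due to Broto, Levi and Oliver
\cite[Proposition 4.2]{BLO}; see \cite[Proposition 3.1]{FOL} for this
special case. On components it shows that every map
$BQ\to(\hocolim_IZ_I)^\wedge$ factors, up to homotopy, through one of
the $Z_I$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{P-DEG}]
We may assume $m\ge4$. Let $\HH_\infty$ be the direct sum of countably
many copies of each irreducible odd representation. Let $Y$ be the space
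of positive semidefinite operators of trace one and rank less than $m$,
supported on finitely many summands, with the direct limit topology. The
group $Q$ acts on $Y$ by conjugation.

Suppose that a family $M$ has $\lambda_1>\lambda_m$ everywhere. After
embedding $\HH$ in $\HH_\infty$, the normalized positive part
\[
 x\longmapsto\frac{(M(x)-\lambda_m(x))_+}{\tr\,(M(x)-\lambda_m(x))_+}
\]
is a continuous equivariant map $X_r\to Y$. If the proposition is false,
such maps exist for all $r$. We derive a contradiction in three steps.

\medskip\noindent
\emph{Step 1: the structure of $Y$.}
For a nonempty set $I\subset\{1,\dots,m-1\}$, let $F_I$ be the space of
nested subspaces $(E_i)_{i\in I}$ of $\HH_\infty$ with $\dim E_i=i$. By
the spectral theorem each point of $Y$ is uniquely of the form
\[
 \sum_{i\in I}\frac{u_i}{i}\,\Pi_{E_i}\ ,\qquad
 u_i=i(\lambda_i-\lambda_{i+1})>0\ ,\qquad\sum_{i\in I}u_i=1\ ,
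\]
where $\Pi_E$ is the orthogonal projection. So $Y$ is glued from the
products $\Delta^I\times F_I$, with $\Delta^I$ the simplex on $I$, along
the maps that forget subspaces. After barycentric subdivision this says
that $Y=\hocolim_IF_I$.

Let $j=\max I$, and let $\mathrm{St}_j$ be the contractible space of
orthonormal $j$-frames in $\HH_\infty$. Then
$F_I=\mathrm{St}_j/K_I\simeq BK_I$, where $K_I\subset O(j)$ is a product
of $|I|$ orthogonal blocks. In particular the integral homology of $Y$ is
finitely generated in each degree.

The space $Y$ is also simply connected. Its projection to the full
simplex has connected fibers, and a fixed flag gives a section. By van
Kampen's theorem $\pi_1Y$ is generated by the images of the groups
$\pi_1F_{\{i\}}=\Z_2$. Take $i'\ne i$. There is a loop in $F_{\{i,i'\}}$
that reverses the orientation of $E_i$ and preserves that of $E_{i'}$. It
projects to the generator in $F_{\{i\}}$ and to a contractible loop in
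$F_{\{i'\}}$, so the generator is trivial in $Y$. By Serre's theorem all
the groups $\pi_nY$ are now finitely generated.

\medskip\noindent
\emph{Step 2: passing to $r=\infty$.}
Consider the fibration $Y_{hQ}=EQ\times_QY\to BQ$ and its fiberwise
Postnikov tower, whose $n$th stage has fiber $Y[n]$. Let $\Sigma_n$ be
the set of homotopy classes of sections of that stage.

The set $\Sigma_1$ is a point. Each nonempty fiber of
$\Sigma_n\to\Sigma_{n-1}$ is a quotient of $H^n(Q;\pi_nY)$. This group is
finite, because $Q$ is finite and $\pi_nY$ is finitely generated. Hence
$\Sigma_n$ is finite.

It is also nonempty. A model of $EQ$ is obtained from $X_r$ by attaching
free cells of dimension greater than $r$. For $r>n$ there is therefore no
obstruction to extending the equivariant map $X_r\to Y\to Y[n]$ to $EQ$.

An inverse limit of finite nonempty sets is nonempty. Homotopy lifting
turns a compatible sequence of classes into a compatible sequence of
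sections. We obtain a map $s:BQ\to Y_{hQ}$ whose projection to $BQ$ is
homotopic to the identity.

\medskip\noindent
\emph{Step 3: a representation that is too small.}
Put
\[
 \Gamma_I=(G\times K_I)/\{(1,1),(z,-1)\}\ ,
\]
and let $\pi:\Gamma_I\to Q$ be the projection. The components of
$\Gamma_I$ form a $2$-group. The formula $[g,k](y,v)=(gy,gvk^{-1})$
defines a free action of $\Gamma_I$ on the contractible space
$EQ\times\mathrm{St}_j$, with quotient $EQ\times_QF_I$. This quotient is
thus a model of $B\Gamma_I$, and its projection to $BQ$ is induced by
$\pi$. With these models Step 1 gives $Y_{hQ}=\hocolim_IB\Gamma_I$.

Compose $s$ with the natural map to $(\hocolim_IB\Gamma_I^\wedge)^\wedge$.
By (BLO) and (DZ) the result is induced by a homomorphism
$\phi:Q\to\Gamma_I$, for some $I$. Projecting to $BQ$, which is already
$2$-complete, we see that $\pi\phi$ is an automorphism of $Q$. Replacing
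$\phi$ by $\phi\,(\pi\phi)^{-1}$, we may assume that $\pi\phi$ is the
identity.

For $g\in G$ with image $\bar g\in Q$ there is then a unique
$k(g)\in K_I$ such that $\phi(\bar g)=[g,k(g)]$. By uniqueness $k$ is a
homomorphism, and $[z,k(z)]=[1,1]$ gives $k(z)=-1$. So $k$ is an odd
representation of $G$ of dimension $j<m$. This contradicts Lemma
\ref{L-DIM}.
\end{proof}

\section{From a Degeneracy to a Probability}

We now build a random symmetric family of couplings that stays within a
bounded distance of a short list of ordinary samples. Using a random
filling to turn a topological obstruction into a bound on a measure is an
idea that appears in Gromov's work \cite{GRO}.

\begin{proof}[Proof of Theorem \ref{T-MAIN}]
Take $r$ from Proposition \ref{P-DEG}, and draw independent samples
$J^0,\dots,J^r$. Let $B_1,\dots,B_n$ be the orbits of the bonds under
$A$. There are $n\le dV$ of them, and each has at most $m$ bonds. To
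$B_b$ we assign the cell $C_b=[(b-1)/n,b/n)$.

A point $x=t_0g_0\oplus\cdots\oplus t_rg_r$ cuts $[0,1)$ into consecutive
half-open intervals $S_0,\dots,S_r$ of lengths $t_0,\dots,t_r$. For a
bond $e\in B_b$ we define
\begin{align}
 J(x)_e&=\sum_{i=0}^r n\,|C_b\cap S_i|\;(g_i\cdot J^i)_e\ ,\\
 \tilde J(x)_e&=(g_i\cdot J^i)_e
 \quad\text{if the midpoint of $C_b$ lies in $S_i$.}
\end{align}
These couplings have three properties.

First, $J(x)$ is continuous in $x$. The weights $n|C_b\cap S_i|$ are
constant on bond orbits, so $J(gx)=g\cdot J(x)$. By (\ref{E-COV}),
Proposition \ref{P-DEG} applies to $M_{J(x)}$ on $\HH=\R^V$. For
\emph{every} choice of $J^0,\dots,J^r$ there is thus a point $x_*$ where
$\lambda_1=\cdots=\lambda_m$.

Second, $J(x)$ and $\tilde J(x)$ agree on $B_b$ unless one of the $r$ cut
points lies in the interior of $C_b$. They differ on at most $rm$ bonds,
and by at most $2$ on each. Hence, for every $\sigma$,
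\begin{equation}
 |H_{\tilde J(x)}(\sigma)-H_{J(x)}(\sigma)|\le2rm\ ,\qquad
 \kappa\le\frac{\mu_{\tilde J(x)}(\sigma)}{\mu_{J(x)}(\sigma)}
 \le\kappa^{-1}\ .
 \label{E-COMP}
\end{equation}

Third, $\tilde J(x)$ depends on $x$ only through $(g_0,\dots,g_r)$ and
the nondecreasing assignment $b\mapsto i$. These data range over a
nonrandom list of at most $|Q|^{r+1}(n+1)^r\le1/p$ entries. For a fixed
entry, $\tilde J$ is made of the restrictions of the independent samples
$g_i\cdot J^i$ to fixed disjoint sets of bonds. It therefore has exactly
the law of a sample.

Suppose now that $\tilde J(x_*)$ always belongs to a certain set of
samples. Then some entry of the list always falls in that set, and by the
union bound the set has probability at least $p$. It remains to check
that $\tilde J(x_*)$ has the properties in (i) and (ii).

For (i), the comparison (\ref{E-COMP}) gives
$\kappa M_{J(x_*)}\le M_{\tilde J(x_*)}\le\kappa^{-1}M_{J(x_*)}$ as
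quadratic forms. The min-max principle then gives (\ref{E-EIG}). At
$J(x_*)$ we have $\lambda_1\le1/m$, since the trace is one. By
(\ref{E-Q2}) and Markov's inequality, a given pair of replicas has
$|q|>\epsilon$ with probability at most $1/(m\epsilon^2)$. Summing over
the pairs,
\begin{equation}
 W_{J(x_*)}(k,\epsilon)\ge1-\frac{k(k-1)}{2m\epsilon^2}\ .
 \label{E-STAR}
\end{equation}
Applying (\ref{E-COMP}) to each replica gives (\ref{E-W}).

The event in (ii) does not involve the temperature, so we may run the
construction with $\beta>(kV+1)\ln2$. The right side of (\ref{E-STAR}) is
at least $1/2$. Some $k$-tuple with overlaps in $[-\epsilon,\epsilon]$
then has weight at least $2^{-kV-1}$, and so does each of its members.
Since $\mu(\sigma)\le e^{-\beta(H(\sigma)-\min H)}$, each member has
excitation energy less than $1$ for the couplings $J(x_*)$. By
(\ref{E-COMP}) its excitation energy for $\tilde J(x_*)$ is less than
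$4rm+1$. This energy is an integer, so it is at most $4rm$.
\end{proof}

The proof of (i) only needs independent couplings with a common symmetric
law on $[-1,1]$. For Gaussian couplings one can condition on
$|J_{ij}|\le K=2\sqrt{\ln(dV)}$ for all bonds, an event of probability at
least $1/2$. Then (i) holds with $p/2$ in place of $p$ and with
$\kappa=e^{-4\beta Krm}=V^{-o(1)}$.

\section{$P(q)$ and the Number of States}

We first bound the plateau, together with its analogue for many replicas.

\begin{corollary}
For every $k\ge2$ and $\epsilon>0$ there are a power of two $m$ and an
integer $r$ such that, for every $d$ and $T>0$,
\begin{equation}
 \int_{-\epsilon}^{\epsilon}P(q)\,dq\ \ge\ \md{W_J(k,\epsilon)}\ \ge\
 c\,V^{-r}
\end{equation}
whenever $m$ divides $V$. The constant $c>0$ does not depend on $L$.
\end{corollary}

\begin{proof}
The first inequality follows by keeping only one pair of replicas. For
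the second choose $m\ge k(k-1)/\epsilon^2$. Theorem \ref{T-MAIN} gives
$\md{W_J(k,\epsilon)}\ge p\,\kappa^k/2$.
\end{proof}

In a paramagnet this bound is trivial. In an ordered phase it says that
small overlaps cannot be suppressed by any surface tension, and not even
by a stretched exponential in $L$.

We now turn to pictures with a bounded number of states. Call a sample
\emph{$(k,\delta,\gamma)$-simple} if $\mu_J$ is a mixture of at most $k$
probability measures $\nu_\alpha$ and of their spin reversals, where each
$\nu_\alpha$ has a mean vector $v_\alpha$ with $|v_\alpha|^2\ge\delta V$
and a covariance matrix of norm at most $\gamma V$. Thus $\delta$ is a
lower bound on the self-overlaps, and small $\gamma$ expresses
clustering. The self-overlaps may vary from sample to sample, as in the
modified droplet model discussed in \cite{MZ}.

\begin{corollary}
Fix $k$, $\delta>0$ and $T>0$. Let $m>k$ be a power of two dividing $V$,
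and let $\gamma<\kappa^2\delta/k$. Then the samples that are not
$(k,\delta,\gamma)$-simple have probability at least $p$.
\end{corollary}

\begin{proof}
In a simple sample let $w_\alpha$ be the total weight of $\nu_\alpha$ and
its reversal. Then $M_J$ is the sum of
$V^{-1}\sum_\alpha w_\alpha v_\alpha v_\alpha^T$ and of a positive
semidefinite matrix of norm at most $\gamma$. The first term has rank at
most $k$ and trace at least $\delta$. Hence $\lambda_1\ge\delta/k$ and
$\lambda_m\le\gamma<\kappa^2\lambda_1$, so (\ref{E-EIG}) fails.
\end{proof}

No description by a fixed number of ordered states can therefore hold
outside a set of samples that shrinks faster than every power of $L$.

\section{Conclusions}

We have shown that the $4D$ EA model with binary couplings has, in a
power law fraction of its samples, any prescribed number of nearly
orthogonal configurations at bounded cost. At positive temperature this
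appears in the overlaps and in the spectrum of the correlation matrix. At
zero temperature it appears as system size excitations of bounded energy.
It follows from the symmetries of the model alone.

There are three limitations. The volume must be divisible by $m$: in $4D$
every even $L$ allows $m=16$, and the sizes $L=2^n$ eventually allow any
$m$. The exponent $r(m)$ is explicit only for $m\le2^d$, and our
constants are far too small to be compared with simulations. Most
importantly, a power law is compatible both with RSB and with droplet
theory. If the latter is correct, our bound on $P(q)$ cannot be replaced
by a constant. Whether it can, as the data of \cite{MZ} suggest, remains
open.

\end{document}
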